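\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\nolinebreak\ $\triangleright$\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1.}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\Or}{{\cal O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Left-Invariant Metrics on $SU(n)$\\ with Even Morse Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that a left-invariant metric on $SU(n)$ all of whose conjugate points have even multiplicity is bi-invariant. This answers a question of Gorodski for the special unitary groups of all ranks; the answer was known for $n\le4$. The main tool is a version of the Bott--Samelson cycles which is built from the midpoint of a geodesic and therefore commutes with time reversal. It splits the equivariant cohomology of the loop space, and the splitting forces the manifold of shortest geodesic loops to be large.
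\end{abstract}

\begin{center}{\bf Introduction.}\end{center}

On a compact Lie group with a bi-invariant metric the Jacobi equation decomposes into root planes, so every conjugate point has even multiplicity. All geodesics then have even index, and the energy is a perfect Morse function on the space of paths between two generic points. This is how R.~Bott~\cite{bott} found the homology of the loop space of the group.

We will call a left-invariant metric {\it even} if all its conjugate points have even multiplicity. C.~Gorodski asked whether an even metric on a compact Lie group must be bi-invariant (see the introduction of~\cite{w2} for the history). He also observed that the even metrics are exactly the {\it pointwise taut} ones, that is, those for which the energy is perfect for all non-conjugate endpoints. His question is thus a homogeneous relative of the conjecture of C.-L.~Terng and G.~Thorbergsson~\cite{tt} that a compact pointwise taut manifold with the homotopy type of a compact symmetric space is symmetric. In rank one the latter is the Blaschke conjecture.

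The closest earlier work is that of S.~Wiesendorf~\cite{w2,w3}. He pointed out that the answer is negative for $SU(2)\times SU(2)$, so that the question should be asked for simple groups. For these he described the shortest geodesic loops of an even metric, obtained a positive answer in rank at most three, and announced one for $Spin(8)$.

In this paper we prove that {\it for every $n$ an even metric on $SU(n)$ is bi-invariant} (Theorem~\ref{main}).

The idea is as follows. For the bi-invariant metric the shortest geodesic loops form a bundle of two-spheres over the Grassmannian $G_2(\C^n)$. By~\cite{w2}, for an even metric they form the part of this bundle lying over some submanifold $N$, and the problem is to show that $N=G_2(\C^n)$. Perfectness of the energy says that the restriction
$$H^*(G_2(\C^n),\Z_2)\longrightarrow H^*(N,\Z_2)$$
is onto, which does not even prevent $N$ from being a point. We show that this homomorphism has a section {\it commuting with multiplication by the first Chern class}. This is a much stronger condition.

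The section comes from the first part of the paper, where we construct completing cycles for the critical manifolds of the energy. Such cycles go back to Bott and Samelson~\cite{bs} and, in families, to W.~Ziller~\cite{zil}. For general taut submanifolds they were constructed by Wiesendorf~\cite{w1}, and we follow his way of treating their singularities by sheaf cohomology. The new point is to shrink a geodesic towards its midpoint instead of an endpoint, which makes the construction invariant under time reversal.

In the second section we deduce that $N=G_2(\C^n)$ unless $n$ is a power of two. In that case two more cohomology rings are possible for $N$, and they are excluded in the third section with the help of height functions and quadratic forms on adjoint orbits.

From~\cite{w2} we use only the results stated below as Proposition~\ref{mb}, Theorem~\ref{first} and Proposition~\ref{orb}. The classification in low rank is not used. We do not answer Gorodski's question for the other simple groups.

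\section{Time reversal and Bott--Samelson cycles.}

Let $G=SU(n)$, and write its Lie algebra as $i\h$, where $\h$ is the space of traceless Hermitian matrices. A left-invariant metric is given by a positive quadratic form $Q(X)=\Tr(X\,PX)$ on $\h$, with $P$ a symmetric operator. Throughout the paper this metric is assumed to be even. Cohomology means \v Cech cohomology with coefficients in $\Z_2$; for manifolds and sublevel sets it is the usual one.

We consider paths $\gamma$ on $I=[-\pi,\pi]$ up to left translation and identify a path with its velocity $\omega=-i\gamma^{-1}\dot\gamma\in L^2(I,\h)$. Put
$$\hol\omega=\gamma(-\pi)^{-1}\gamma(\pi),\qquad E(\omega)=\int_IQ(\omega)\,dt.$$
Then $\Omega_g=\hol^{-1}(g)$ is the space of paths from $1$ to $g$. We write $\Omega_g^a$ for its subset $\{E\le a\}$ and $\Omega=\Omega_1$ for the loop space. Critical manifolds are always understood to be connected.

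\begin{prop}[{\cite[Theorem 2.8]{tt}, \cite[Proposition 2.3]{w2}}]\label{mb}
For every $g$ the energy is a Morse--Bott function on $\Omega_g$. Each of its critical manifolds is compact, and the initial velocity embeds it as a taut submanifold of the Euclidean space $(\h,Q)$, contained in a sphere.
\end{prop}

The geodesics are the solutions of the Euler equation
\begin{equation}\label{euler}
P\dot\omega=i[P\omega,\omega].
\end{equation}
Let $\omega_X$ be the solution with $\omega_X(0)=X$, so that geodesic segments are labelled by their velocities at the {\it midpoint}. Denote by $\ind X$ and $\nul X$ the index and the nullity of $\omega_X$, and by $C(X)\subset\h$ the critical manifold through $X$. It is the connected component of $X$ in $\{Y:\hol\omega_Y=\hol\omega_X\}$. Its dimension is $\nul X$, and both $Q$ and the index are constant on it.

We have $\omega_{sX}(t)=s\,\omega_X(st)$, so $\omega_{sX}$ is the part of $\omega_X$ over $sI$, reparametrized. The Morse index theorem for the increasing family of intervals $sI$ (see~\cite{smale}) reads
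\begin{equation}\label{index}
\ind X=\sum_{0<s<1}\nul(sX).
\end{equation}

For $0<s\le1$ and a path $\omega$ with $\hol\omega=\hol\omega_{sX}$, let $[X,s,\omega]$ be the path equal to $s^{-1}\omega(t/s)$ on $sI$ and to $\omega_X$ outside $sI$. It has the same endpoints as $\omega_X$, and
\begin{equation}\label{energy}
E([X,s,\omega])-E(\omega_X)=s^{-1}\big(E(\omega)-E(\omega_{sX})\big).
\end{equation}

We define sets of broken geodesics $\Delta(X)$ by induction on the index, writing $\Delta(C)$ for the union of $\Delta(X)$ over $X\in C$. If $\ind X=0$, put $\Delta(X)=\{\omega_X\}$. Otherwise take the largest $s<1$ with $\nul(sX)>0$ and put
\begin{equation}\label{delta}
\Delta(X)=\big\{[X,s,\omega]:\ \omega\in\Delta(C(sX))\big\}.
\end{equation}
The set $\Delta(X)$ contains $\omega_X$. Each of its paths has energy $E(\omega_X)$ and coincides with $\omega_X$ near the ends of $I$. Hence different $\Delta(X)$ are disjoint, and for a critical manifold $C$ there is a projection $p:\Delta(C)\to C$. Iterating (\ref{delta}) we see that
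\begin{equation}\label{inner}
[X,s,\Delta(C(sX))]\subset\Delta(X)\quad\mbox{for every $s<1$ with $\nul(sX)>0$.}
\end{equation}

\begin{lemma}
The space $\Delta(C)$ is compact and $p$ is continuous.
\end{lemma}

\pf We prove a stronger form of compactness: if $X_j\to X$ and $\omega_j\in\Delta(C(X_j))$, then a subsequence of $\omega_j$ converges to a point of $\Delta(C(X))$. Passing to subsequences freely, we may assume that $\ind X_j=k$ for all $j$, and we use induction on $k$.

The connected compact sets $C(X_j)$ may be assumed to converge in the Hausdorff metric. The limit is connected, contains $X$, and consists of geodesics with the same endpoints. So it lies in $C(X)$. We may therefore change $X_j$ within $C(X_j)$, and $X$ within $C(X)$, to have $\omega_j\in\Delta(X_j)$. For $k=0$ there is nothing more to prove. For $k>0$ write $\omega_j=[X_j,s_j,\omega_j']$ as in (\ref{delta}). Short geodesics are nondegenerate, so $s_j\to s\in(0,1]$, and $\nul(sX)>0$. By induction $\omega'_j\to\omega'\in\Delta(C(sX))$. Then $\omega_j\to[X,s,\omega']$. This path is $\omega'$ if $s=1$, and it lies in $\Delta(X)$ by (\ref{inner}) if $s<1$.

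The index is lower semicontinuous on $\h$ and constant on the compact set $C$. So by (\ref{index}) there is $s_0<1$ such that $\nul(sX)=0$ for all $X\in C$ and $s_0\le s<1$. Every path in $\Delta(X)$ then coincides with $\omega_X$ outside $s_0I$, which gives the continuity of $p$.\epf

Let $C\subset\Omega_g$ have index $k$ and energy $a$. In a tubular neighbourhood of $C$, with projection $r$, the Morse--Bott lemma gives
$$E=a+|\xi_+|^2-|\xi_-|^2.$$
On $\Omega_g^a$ the coordinate $\xi_-$ vanishes only at the points of $C$. Pulling back the Thom class of the negative bundle by $\xi_-$ we get a class $\theta_C\in H^k(\Omega_g^a,\Omega_g^a\setminus C)$, and $\beta\mapsto\theta_C\,r^*\beta$ is an isomorphism
$$H^{j-k}(C)\cong H^j(\Omega_g^a,\Omega_g^a\setminus C).$$
We use the same letters for the images of these classes in the absolute cohomology of subsets of $\Omega_g^a$.

\begin{lemma}\label{top}
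\begin{enumerate}
\item[\rm1)] For $X\in C$ the group $H^j(\Delta(X))$ vanishes if $j>k$, and $H^k(\Delta(X))=\Z_2$ is generated by $\theta_C$.
\item[\rm2)] There is an $H^*(C)$-linear integration along the fibres
$$p_!:H^j(\Delta(C))\to H^{j-k}(C),\qquad p_!(\theta_C\,r^*\beta)=\beta.$$
It is bijective for $j\ge k+\dim C$.
\end{enumerate}
\end{lemma}

\pf First we deduce 2) from 1). The Leray sheaves of the proper map $p$ have stalks $H^j(\Delta(X))$. So they vanish for $j>k$, and $\theta_C$ trivializes the one in degree $k$. Let $p_!$ be the edge homomorphism of the Leray spectral sequence to its top row. It is $H^*(C)$-linear, takes $\theta_C$ to $1$, and is bijective in the stated degrees for reasons of dimension. The maps $r$ and $p$ agree on $C$, hence are homotopic on a neighbourhood of $C$ in $\Delta(C)$. Since $\theta_C$ is supported on $C$, we have $\theta_C\,r^*\beta=\theta_C\,p^*\beta$ on $\Delta(C)$, and 2) follows.

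Now we prove 1) by induction, the case $k=0$ being clear. Take $s$ as in (\ref{delta}) and let $C'=C(sX)\subset\Omega_{g'}$ have index $k'$ and energy $a'$. By (\ref{index}), $k=k'+\dim C'$. The map $J(\omega)=[X,s,\omega]$ is a homeomorphism of $\Delta(C')$ onto $\Delta(X)$. By 2) for $C'$, the cohomology of $\Delta(C')$ vanishes above degree $k$, and in degree $k$ it is $\Z_2$ with generator $\theta_{C'}\,r^*\mu$, where $\mu$ is the top class of $C'$. It remains to show that $J^*\theta_C$ is this generator.

By (\ref{energy}), $J$ maps $\Omega_{g'}^{a'}$ into $\Omega_g^a$. A geodesic which agrees with $\omega_X$ near the ends is $\omega_X$, so $J^{-1}(C)=\{\omega_{sX}\}$. Thus $J^*\theta_C$ comes from the group
$$H^k(\Omega_{g'}^{a'},\Omega_{g'}^{a'}\setminus\{\omega_{sX}\})\cong H^k(B,B\setminus\{0\})=\Z_2,$$
where $B$ is the $k$-dimensional product of a chart of $C'$ and a negative disc. The generator of this group is mapped to $\theta_{C'}\,r^*\mu$. So it is enough to check that $\xi_-\circ J|_B$ has injective differential at $0$.

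Let $\eta\in dJ(T_0B)$ and $d\xi_-(\eta)=0$. Since $E\le a$ on $J(B)$, also $d\xi_+(\eta)=0$. Then $\eta$ is tangent to $C$, so it solves the linearization of (\ref{euler}). But $\eta$ vanishes outside $sI$. Hence $\eta=0$, and $dJ$ is obviously injective.\epf

The time reversal $(\tau\omega)(t)=-\omega(-t)$ preserves $E$ and inverts $\hol$. So it acts on $\Omega$. We have $\tau\omega_X=\omega_{-X}$ and, {\it because the intervals $sI$ are symmetric},
$$\tau\Delta(X)=\Delta(-X).$$
The Borel equivariant cohomology $H^*_\tau$ is a module over $H^*(\R P^\infty)=\Z_2[w]$.

Let $C\subset\Omega$ be a $\tau$-invariant union of critical manifolds at one positive level. Then $\tau$ acts freely on $C$ and on $\Delta(C)$. The map $\Delta(C)/\tau\to C/\tau$ has the same fibres as $p$, so part 2) of Lemma~\ref{top} holds for it, with the equivariant Thom class. Restriction to $\Delta(C)$ followed by integration along the fibres gives a $\Z_2[w]$-linear map
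$$\rho_C:H^j_\tau(\Omega)\longrightarrow H^{j-k}(C/\tau),$$
where the index $k$ may depend on the component.

\begin{theorem}\label{split}
The map $\rho_C$ has a graded $\Z_2[w]$-linear right inverse.
\end{theorem}

\pf Let $0=a_0<a_1<\dots$ be the critical values, and let $Z_l$ be the critical set at the level $a_l$, $l\ge1$. The space $\Omega^{a_l}\setminus Z_l$ is equivariantly homotopy equivalent to $\Omega^{a_{l-1}}$, so there is an exact sequence
$$\dots\to H^{j-k}(Z_l/\tau)\stackrel{T}{\to}H^j_\tau(\Omega^{a_l})\to H^j_\tau(\Omega^{a_{l-1}})\to\dots$$
Since $\Delta(Z_l)\subset\Omega^{a_l}$, the map $\rho_{Z_l}$ is defined on the middle term, and by Lemma~\ref{top} it is a left inverse of $T$. Hence each restriction $H^*_\tau(\Omega^{a_l})\to H^*_\tau(\Omega^{a_{l-1}})$ is a split surjection of graded $\Z_2[w]$-modules. It follows that $H^*_\tau(\Omega)$ is the inverse limit of this tower, and that $H^*_\tau(\Omega)\to H^*_\tau(\Omega^{a_l})$ has a linear section. If $C\subset Z_l$, compose this section with the restriction of $T$ to $H^*(C/\tau)$.\epf

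\rem1 Nothing in this section depends on the group being $SU(n)$.

\section{Shortest loops and the Grassmannian of two-planes.}

Consider the adjoint orbit
$$\Or=\{uu^*-vv^*:\ u,v\in\C^n\mbox{ orthonormal}\}\subset\h.$$
A matrix $X\in\Or$ is determined by the lines $\C u$ and $\C v$, so $\Or$ is a flag manifold. Its cohomology is generated by the mod 2 Chern classes $x,y$ of these two lines. We call the span of $u$ and $v$ the {\it plane} of $X$; the matrix $X^2$ is the projection onto it. Taking the plane makes $\Or$ a bundle of two-spheres over $G_2(\C^n)$. A constant velocity $X\in\Or$ defines a loop, and on such loops $\tau X=-X$.

\begin{theorem}[{Wiesendorf \cite[Theorem A, Lemma 8.3]{w2}; see also \cite[\S2.2]{w3}}]\label{first}
The nonconstant geodesic loops of least energy form a single critical manifold $C$, of index $2$. It consists of the constant velocities $X\in\Or$ whose planes belong to a certain closed connected submanifold $N\subset G_2(\C^n)$. For $X\in C$ the minimal geodesics from $1$ to $\exp(i\pi X)$ are exactly the curves $\exp(itY)$, $0\le t\le\pi$, with $Y\in\Or$, $Y^2=X^2$.
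\end{theorem}

From now on $C$ and $N$ have this meaning. Let $2\lambda$ be the value of $Q$ on $C$ and put
$$\varphi(X)=Q(X)-\lambda\Tr X^2.$$
The critical points of $Q$ on $\Or$ satisfy $[PX,X]=0$, so they are geodesic loops. Therefore
\begin{equation}\label{phi}
\varphi\ge0\mbox{ on }\Or,\quad\mbox{with equality exactly on }C.
\end{equation}

\begin{lemma}\label{zero}
A quadratic form on $\h$ which vanishes on $\Or$ is zero. In particular, if $N=G_2(\C^n)$, then the metric is bi-invariant.
\end{lemma}

\pf Let $E_1,\dots,E_n$ be the projections onto the vectors of an orthonormal basis. The form vanishes at the matrices $E_j-E_n$ and at their differences, hence on their span. Every matrix in $\h$ lies in such a span.\epf

This settles the case $n=2$, and we assume $n\ge3$. Put
$$c_1=x+y,\qquad c_2=xy,\qquad h_k=x^k+x^{k-1}y+\dots+y^k$$
in $\Z_2[x,y]$, so that $h_k=c_1h_{k-1}+c_2h_{k-2}$. By the degree of a polynomial we mean its degree in $x,y$. Let $S=\Z_2[c_1,c_2]$. It is classical that
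$$R:=H^*(G_2(\C^n))=S/(h_{n-1},h_n).$$
Write $A=H^*(N)$.

\begin{prop}\label{sect}
The restriction $R\to A$ has a graded $\Z_2[c_1]$-linear right inverse $\sigma$.
\end{prop}

\pf Let $X\in C$. By Theorem~\ref{first}, $C(X/2)$ is the two-sphere of all $Y/2$ with $Y\in\Or$, $Y^2=X^2$. Since $\ind X=2$, the only nonzero term in (\ref{index}) is the one with $s=1/2$. So $\Delta(X)$ consists of the paths equal to such a $Y$ on $\frac12I$ and to $X$ outside $\frac12I$.

The same formula defines a loop for {\it every} pair $X,Y\in\Or$ with $X^2=Y^2$. These loops form a $\tau$-invariant bundle of two-spheres over $\Or$, whose restriction to $C$ is $\Delta(C)$. Integration along the fibres commutes with restriction of the base. Hence $\rho_C$ factors through
\begin{equation}\label{res}
H^*(\Or/\tau)\longrightarrow H^*(C/\tau),
\end{equation}
and by Theorem~\ref{split} the map (\ref{res}) has a graded $\Z_2[w]$-linear right inverse.

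The space $\Or/\tau$ is the projectivization of the three-dimensional bundle of traceless Hermitian operators on the tautological plane. Over $\Or$ this bundle becomes $\R\oplus{\rm Hom}(\C u,\C v)$, so its total Stiefel--Whitney class is $1+c_1$. Thus (\ref{res}) is the map
$$R[w]/(w^3+c_1w)\longrightarrow A[w]/(w^3+c_1w).$$
It is onto, so $R\to A$ is onto and $A$ has only even-dimensional classes. The odd-dimensional parts of the two rings are then $wR\cong R$ and $wA\cong A$. On them $w^2$ acts as $c_1$.\epf

\begin{prop}\label{cases}
If $N\ne G_2(\C^n)$, then $n$ is a power of two and
$$\mbox{either}\quad A=S/(c_1^{n-1},c_2)\quad\mbox{or}\quad A=S/(c_1^{n-1},h_{n-2}).$$
\end{prop}

\pf Let $m$ be the power of two with $m/2<n\le m$, and put $k_0=n-1-m/2\ge0$. In $R$ we have $c_1^{m-1}=h_{m-1}=0$. On the other hand, $c_1^{m-2}c_2^{k_0}$ is the top class of $R$. Indeed, $c_2^{k_0}$ is dual to $G_2(\C^{m/2+1})$. The degree of this Grassmannian is the Catalan number of index $m/2-1$, which is odd because $m/2$ is a power of two.

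Let $r\ge1$ be the least integer such that $c_2^r\in c_1A$. For $k<r$ the element $\sigma(c_2^k)$ does not lie in $c_1R$, so it is congruent to $c_2^k$ modulo $c_1$. Hence
$$\sigma(c_1^{m-2}c_2^k)=c_1^{m-2}c_2^k,$$
and $c_1^{m-2}c_2^k\ne0$ in $A$ whenever $k<r$ and $k\le k_0$. Since $N$ has smaller dimension than the Grassmannian, $r\le k_0$.

The elements $1,c_2,\dots,c_2^{r-1}$ generate $A$ over $\Z_2[c_1]/(c_1^{m-1})$. They are a basis. Indeed, a relation between them, multiplied by a suitable power of $c_1$, would give a linear relation between the classes $c_1^{m-2}c_2^k$, which are nonzero and have different degrees. Therefore
$$A=S/(c_1^{m-1},g),\qquad g\equiv c_2^r\bmod c_1,\qquad 2\le\deg g=2r\le2n-2-m,$$
with $g$ homogeneous. The ideal $(c_1^{m-1},g)$ contains $h_{n-1}$ and $h_n$. It is also invariant under $Sq^2$, which acts as the derivation $D=x^2\partial_x+y^2\partial_y$.

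We will use the following observation. Suppose that $g$ has no multiple factors and divides $Dg$. Then each linear factor $\alpha x+\beta y$ of $g$ over the algebraic closure of $\Z_2$ divides $\alpha x^2+\beta y^2$, so it is proportional to $x$, $y$ or $x+y$. As $g$ is symmetric and prime to $c_1$, this means that $g=c_2$. Note also that for even $k$ the polynomial $h_k=(x^{k+1}-y^{k+1})/(x-y)$ has no multiple factors and is prime to $c_2$.

If $n<m-1$, then $g$ divides both $h_{n-1}$ and $h_n$ for reasons of degree. This is impossible, since $h_n=x^n+yh_{n-1}$ is prime to $h_{n-1}$.

If $n=m-1$, then $g$ divides $h_{m-2}$. It also divides $Dg$, because $\deg Dg\le m-3$. So $g=c_2$, which does not divide $h_{m-2}$.

Thus $n=m$. Now $g$ divides a polynomial $f$ equal to $h_n$ or to $h_n+c_1^n=c_2h_{n-2}$, so $g$ has no multiple factors. If $g$ divides $Dg$, then $g=c_2$. Otherwise $\deg g=n-2$ and $Dg\equiv c_1^{n-1}\bmod g$. In this case $f=(c_2+\varepsilon c_1^2)g$ with $\varepsilon\in\Z_2$. Applying $D$ to $c_1h_n=x^{n+1}+y^{n+1}$ we find
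$$Df=Dh_n=h_{n+1}+c_1h_n=c_2c_1^{n-1}.$$
Since also $Df\equiv(c_2+\varepsilon c_1^2)c_1^{n-1}\bmod g$, we get $\varepsilon=0$. So $f=c_2g$ and $g=h_{n-2}$.\epf

\begin{cor}
If $n$ is not a power of two, every even metric on $SU(n)$ is bi-invariant.
\end{cor}

\rem2 The two exceptional rings are those of the manifold of planes containing a given line and of the manifold of planes contained in a given hyperplane.

\rem3 For $Sp(n)$ the corresponding bundle of two-spheres is $\C P^{2n-1}\to{\bf H}P^{n-1}$. Its Stiefel--Whitney classes vanish, and the argument of this section gives no restriction on $N$.

\section{Height functions, quadratic forms and the exceptional cases.}

In this section $n\ge4$ is a power of two. Since $R\to A$ is onto, $H^*(C)$ is generated by $x$ and $y$. If $A=S/(c_1^{n-1},c_2)$, these classes are linearly independent and $xy=0$. By Proposition~\ref{mb} the manifold $C$ is taut, so this case is excluded by the next lemma. Its proof uses the method of top-sets, by which Thorbergsson~\cite{thor} found cohomological obstructions to tautness.

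We recall what is needed (see~\cite{oz} and~\cite[Chapter 2]{cr}). On a closed connected taut submanifold $Z$ of a sphere, every height function $\langle b,\cdot\rangle$ is a perfect Morse--Bott function. The set $Z_b$ of its maxima is a connected taut submanifold, there are no other local maxima, and $H^*(Z)\to H^*(Z_b)$ is onto.

\begin{lemma}\label{taut}
The cohomology ring of a closed connected taut submanifold of a sphere cannot be generated by two linearly independent two-dimensional classes $x,y$ with $xy=0$.
\end{lemma}

\pf Let $Z$ be a counterexample of least dimension $2d$. Then $d\ge2$, and $x^d\ne0$, $y^d\ne0$ by Poincar\'e duality. We may assume that $Z$ lies in the unit sphere of a Euclidean space and in no affine hyperplane. Let $\cal B$ be the set of $b\ne0$ with $\dim Z_b>0$. For $b\in\cal B$ the cohomology of $Z_b$ is generated by $x,y$, so by minimality $H_2(Z_b,\Z_2)$ is a line $L(b)$ in the plane $H_2(Z,\Z_2)$. For $b'$ close to $b$ the set $Z_{b'}$ lies in a tubular neighbourhood of $Z_b$. So $L$ is locally constant on $\cal B$.

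The lines $L(b)$ span $H_2(Z,\Z_2)$. To see this, take a Morse height function $f=\langle b,\cdot\rangle$ and a critical point $z$ of $-f$ of index $2$. Let $t>0$ be the largest eigenvalue of the Hessian of $f$ at $z$. Replacing $b$ by $b+tz$ lowers all the eigenvalues by $t$. Hence $Z_{b+tz}$ passes through $z$ and has dimension $1$ or $2$. The dimension is even, so this is a surface. On it $f={\rm const}-t\langle z,\cdot\rangle$ has a unique and nondegenerate minimum at $z$. Thus the surface is a completing cycle for the critical point $z$ of $-f$, and such cycles form a basis of $H_2(Z,\Z_2)$.

For $z\in Z$ consider $\Gamma_z=\{b:z\in Z_b\}$. It is a closed convex cone in the normal space at $z$, and it contains no line. Its interior consists of the $b$ with $Z_b=\{z\}$; in particular it contains $z$. Hence $\Gamma_z\cap{\cal B}=\partial\Gamma_z\setminus\{0\}$.

Suppose that the normal spaces have dimension at least three. Then $\partial\Gamma_z\setminus\{0\}$ is connected, and $L$ takes a single value $L_z$ on it. If $z_j\to z$, then unit vectors $b_j\in\partial\Gamma_{z_j}$ subconverge to a vector of $\Gamma_z$ with degenerate Hessian, that is, to a vector of $\partial\Gamma_z$. So $L_z$ is locally constant in $z$. Then $L$ is constant, which contradicts the previous paragraph.

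Therefore $Z$ is a hypersurface in the sphere. It divides the sphere into two compact domains $K_1$ and $K_2$, and $H^2(Z)=H^2(K_1)\oplus H^2(K_2)$. At least two of the three classes $x$, $y$, $x+y$ lie in a summand. So $x$ or $y$ extends to a manifold bounded by $Z$, and its $d$-th power vanishes on $Z$. This is a contradiction.\epf

It remains to exclude the case $A=S/(c_1^{n-1},h_{n-2})$, which we assume in the next two lemmas. Here $\dim N=4n-12$ and $\dim C=4n-10$. The idea of restricting $\varphi$ to linear spheres in the orbit is taken from the treatment of quadrics in~\cite[\S3]{w3}.

\begin{lemma}
$N=G_2(H)$ for some hyperplane $H\subset\C^n$.
\end{lemma}

\pf For orthonormal $u,a$ the matrix $ua^*+au^*$ lies in $\Or$. By (\ref{phi}), the real quadratic form $a\mapsto\varphi(ua^*+au^*)$ on $u^\perp$ is nonnegative, and its null space $K_u$ consists of $0$ and the vectors which span with $u$ a plane from $N$. In particular $K_u$ is a complex subspace. So the fibres of the map
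$$F:C\to\C P^{n-1},\qquad uu^*-vv^*\mapsto\C u,$$
are the projective spaces $P(K_u)$.

A nonempty regular fibre would be a linear $\C P^{n-4}$, and then $x^{n-1}y^{n-4}\ne0$ in $H^*(C)$. But $x^{n-1}=h_{n-1}+yh_{n-2}=0$ there. By Sard's theorem $F(C)$ has no interior points, and the maximal rank of $F$ is less than $2n-2$.

Let $uu^*-vv^*$ belong to the open set where the rank is maximal. The fibre through it has dimension greater than $2n-8$, so $H_u=\C u\oplus K_u$ has complex dimension at least $n-1$. Every line in $H_u$ lies in a plane from $N$, so $P(H_u)\subset F(C)$. Hence $H_u$ is a hyperplane and the maximal rank is $2n-4$. The semialgebraic set $F(C)$ then has dimension $2n-4$ and contains only finitely many hyperplanes.

Thus a nonempty open subset of $N$ is covered by finitely many manifolds $G_2(H)$, each of the same dimension as $N$. So $N$ contains an open subset of one of them. As $\varphi$ is analytic, $N$ contains this $G_2(H)$ entirely, and the two coincide.\epf

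\begin{prop}[{\cite[Proposition 3.1]{w2}}]\label{orb}
On the adjoint orbit of any matrix in $\h$ with rational eigenvalues, $Q$ is a $\Z_2$-perfect Morse--Bott function. Its critical manifolds have even indices, and their integral homology is free and lies in even dimensions.
\end{prop}

In particular these critical manifolds have even dimension. The sets of minima and of maxima are connected, and the cohomology of the orbit maps onto theirs. The same holds for $\varphi$, which differs from $Q$ on each orbit by a constant.

\begin{lemma}\label{form}
Let $e$ be a unit normal to $H$. Then $\varphi(X)=2\beta|Xe|^2$ for some $\beta>0$.
\end{lemma}

\pf Put $\h_0=\{X\in\h:Xe=0\}$ and $\m=\{ea^*+ae^*:a\in H\}$. Then $\h_0\oplus\m$ is the kernel of the linear function $t(X)=e^*Xe$. By Lemma~\ref{zero} applied to $H$, the form $\varphi$ vanishes on $\h_0$. We first show that $\h_0$ lies in the kernel of the associated bilinear form $\varphi(\cdot,\cdot)$.

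Define a real linear map $\ell:\h_0\to H$ by $\varphi(X,ea^*+ae^*)={\rm Re}\,a^*\ell(X)$, and extend it to all Hermitian operators on $H$ by $\ell(1)=0$. A point $X=uu^*-vv^*\in C$ is a minimum of $\varphi$ on $\Or$, and $ea^*+ae^*$ is tangent to $\Or$ at $X$ for $a\in\C u$. Hence
$$u^*\ell(uu^*)=u^*\ell(vv^*)\quad\mbox{for all orthonormal }u,v\in H.$$
Summing over an orthonormal basis of $H$ containing $u$, we see that both sides vanish. So $\ell(vv^*)$ is orthogonal to $v$ and to $v^\perp$, and $\ell=0$. Since $\varphi\ge0$ on $\m$ by (\ref{phi}), it follows that $\varphi\ge0$ on the hyperplane $t=0$.

Now take $X\in C$ and a unit vector $a\in H$ with $Xa=0$, and put $Y=ee^*-aa^*$. For rational $\delta$ the orbit of $X+\delta Y$ is invariant under the change of sign. The set of minima of $\varphi$ on it is also invariant, and it is connected, so it meets the hyperplane $t=0$. Therefore
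$$\varphi(X+\delta Y)=2\delta\,\varphi(X,Y)+\delta^2\varphi(Y)\ge0$$
for all rational $\delta$, and $\varphi(X,Y)=0$. As $t(Y)\ne0$ and $C$ spans $\h_0$, the space $\h_0$ does lie in the kernel.

Thus $\varphi(X)=\Psi(Xe)$ for a quadratic form $\Psi$ on the real space $\R e\oplus H$. On $\Or$ the function $|Xe|^2$ is the squared length of the projection of $e$ to the plane of $X$. Its maxima form a nondegenerate critical manifold $M$ of codimension $2n-4$, consisting of the $X$ whose planes contain $e$. The map $X\mapsto Xe$ sends $M$ onto the unit sphere of $\R e\oplus H$, and it is a diffeomorphism over the complement of $\pm e$. Since $M$ does not meet $C$, the form $\Psi$ is positive definite.

The maxima of $\varphi$ on $\Or$ are the $X\in M$ with $Xe$ in the top eigenspace of $\Psi$. Suppose that this eigenspace does not contain $e$. Then the maxima form a sphere inside $M\setminus\{Xe=\pm e\}\simeq S^{2n-3}$, on which $x$ and $y$ vanish. So $H^*(\Or)$ does not map onto the cohomology of this sphere, contrary to Proposition~\ref{orb}. Hence $e$ is a top eigenvector, and $H$ is spanned by eigenvectors of $\Psi$.

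Let $X\in M$ be such that $Xe\in H$ is an eigenvector. From
$$\varphi(X)=|Xe|^2\,\Psi\big(Xe/|Xe|\big)$$
we see that $X$ is a critical point of $\varphi$ on $\Or$. The Hessian there is the direct sum of a negative definite form of rank $2n-4$ and of the Hessian of $\Psi$ on the unit sphere. Suppose that the least eigenvalue of $\Psi$ is not the top one, and let $d$ be its multiplicity. The corresponding critical points have nullity $d-1$, so $d$ is odd. As $\dim_\R H$ is even, $\Psi|_H$ has a next eigenvalue, and this gives critical points of odd index $2n-4+d$. This contradicts Proposition~\ref{orb}, so $\Psi$ is scalar.\epf

In the last step we compare the nullities of iterates along a family of closed geodesics, as in~\cite[\S5]{w2}.

\begin{lemma}\label{last}
For $\lambda,\beta>0$ the metric $Q(X)=\lambda\Tr X^2+2\beta|Xe|^2$ is not even.
\end{lemma}

\pf Put $\Pi=ee^*$. Then $PX$ is the traceless part of $\lambda X+\beta(\Pi X+X\Pi)$, and (\ref{euler}) becomes
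$$P\dot\omega=i\beta[\Pi,\omega^2].$$
Fix a unit vector $v\perp e$, let $V$ be the span of $e$ and $v$, and put
$$X_t=t(ee^*-vv^*)+\sqrt{1-t^2}\,(ev^*+ve^*),\qquad0<t<1.$$
Since $[\Pi,X_t^2]=0$, the curves $\exp(isX_t)$, $0\le s\le2\pi j$, form a connected family of geodesic loops for each integer $j\ge1$. If the metric were even, their nullity would not depend on $t$, by Proposition~\ref{mb}.

Conjugation by the reflection in $V$ is an isometry fixing these loops. So the Jacobi equation splits into a block-diagonal and an off-diagonal part. The latter is a sum of $n-2$ identical systems, one for each vector $a$ of an orthonormal basis of $V^\perp$. Write the Jacobi field in the left trivialization as $i(\xi a^*+a\xi^*)$, and the variation of $\omega$ as $\zeta a^*+a\zeta^*$, with $\xi,\zeta\in V$. The system is
$$\dot\xi+iX_t\xi=\zeta,\qquad\dot\zeta=i\kappa\,\Pi X_t\zeta,\qquad\kappa=\frac{\beta}{\lambda+\beta}\in(0,1).$$
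The solutions $\zeta$ are the complex linear combinations of the constant $X_tv$ and of $\exp(i\kappa ts)\,e$. There is a corresponding $\xi$ vanishing at both ends if and only if
$$\int_0^{2\pi j}\exp(isX_t)\,\zeta(s)\,ds=0.$$
The eigenvalues of $X_t$ on $V$ are $\pm1$. So the first solution always satisfies this condition, and the second does exactly when $\kappa tj\in\Z$.

Take $j>1/\kappa$. The nullity of the off-diagonal part is $4(n-2)$ at $t_0=1/(\kappa j)$ and $2(n-2)$ at the nearby values of $t$. The nullity of the other part is upper semicontinuous. Hence the total nullity jumps up at $t_0$.\epf

Lemmas~\ref{taut}--\ref{last} exclude both rings of Proposition~\ref{cases}. So $N=G_2(\C^n)$ for every $n$, and Lemma~\ref{zero} applies. Passing to a covering group does not change the multiplicities of conjugate points, and we arrive at the following result.

\begin{theorem}\label{main}
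Let $G$ be a connected Lie group with Lie algebra $\mathfrak{su}(n)$, $n\ge2$. A left-invariant Riemannian metric on $G$ has only conjugate points of even multiplicity if and only if it is bi-invariant.
\end{theorem}

\end{document}
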